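\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1,height=600pt,width=400pt,tmargin=110pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\VR}{VR}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\dgh}{d_{\mathrm{GH}}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{definition}[teo]{Definition}
\newtheorem*{obs}{Remark}
\newtheorem*{main}{Main Theorem}
\newtheorem*{coindex}{Coindex Bound}

\title[A Weyl law for the distance to the two-sphere]{A Weyl law for the Gromov--Hausdorff distance from the two-sphere to spheres of high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

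\begin{document}

\begin{abstract}
We prove that the Gromov--Hausdorff distance between the unit round spheres $S^2$ and $S^n$ satisfies $2\dgh(S^2,S^n)=\pi-(\gamma+o(1))/\sqrt n$ for a constant $\gamma$. This asymptotic behavior was previously known only up to multiplicative constants. We express $\gamma$ through a planar extremal problem and construct correspondences showing that $\gamma>2.598$, while the Borsuk--Ulam theorem gives $\gamma<3.111$. The proof rests on a two-parameter Weyl law for odd, possibly discontinuous, maps from spheres to manifolds with an involution. The same law gives the asymptotics of the Vietoris--Rips coindex thresholds of every sphere.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Gromov--Hausdorff distance between the unit spheres $S^m$ and $S^n$, with their geodesic metrics $d$, when $m$ is fixed and $n$ tends to infinity. Recall from \cite[Theorem 7.3.25]{BBI} that
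\begin{equation}\label{eq:gh}
2\dgh(S^m,S^n)=\inf_{\mathcal R}\ \sup_{(x,y),(x',y')\in\mathcal R}|d(x,x')-d(y,y')|.
\end{equation}
Here $\mathcal R\subset S^n\times S^m$ ranges over all \emph{correspondences}, that is, subsets projecting onto both factors. The supremum in \eqref{eq:gh} is called the \emph{distortion} of $\mathcal R$.

The problem of determining these distances was posed by Lim--M\'emoli--Smith \cite{LMS}. They related it to the Borsuk--Ulam theorem for discontinuous maps of Dubins--Schwarz \cite{DS}, and showed that $2\dgh(S^m,S^n)\to\pi$ as $n\to\infty$. Exact values are now known for $m=1$, by Harrison--Jeffs \cite{HJ}, and for consecutive spheres, by Kim--Lim--M\'emoli \cite{KLM}.

The basic lower bound is topological. Let $\VR(S^m;r)$ be the simplicial complex whose simplices are the finite subsets of $S^m$ of diameter at most $r$. Let $c_{m,n}$ be the infimum of those $r$ for which there is a continuous odd map $S^n\to|\VR(S^m;r)|$. Adams et al.\ \cite{Polymath} proved the following.

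\begin{coindex}
For all $m\le n$ one has $2\dgh(S^m,S^n)\ge c_{m,n}$.
\end{coindex}

For $m=1$ this is an equality \cite{HJ}. For $m\ge3$, recent work of Lim--M\'emoli--Wang \cite{LMW} shows that it is far from sharp: $\pi-c_{m,n}$ has order $n^{-1/m}$, whereas concentration of measure on $S^n$ forces $\pi-2\dgh(S^m,S^n)=O(\sqrt{\log n/n})$.

The case $m=2$ is critical, because the topological and the metric obstructions appear at the same scale. The correspondences of \cite{HJ} and the covering estimate of \cite{Polymath} show that $\sqrt n\,(\pi-2\dgh(S^2,S^n))$ stays between two positive constants. To our knowledge it was not known whether this sequence converges. We prove that it does.

\begin{main}[Weyl law for the distance to the two-sphere]
The limit
\[
\gamma=\lim_{n\to\infty}\sqrt n\,\bigl(\pi-2\dgh(S^2,S^n)\bigr)
\]
exists, and it satisfies
\[
\frac{12+4\sqrt3\,\pi}{5}\le\gamma^2\le\frac{16\pi}{3\sqrt3}.
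\]
In particular $2.598<\gamma<3.111$.
\end{main}

More precisely, $\gamma^2=2\pi\,\Phi_2(1/2\pi)$, where $\Phi_m$ is a bounded, nondecreasing, concave function defined in Section \ref{sec:cubes} by an extremal problem in $\R^m$. The upper bound for $\gamma$ is the one given by the covering argument of \cite{Polymath}. The existence of the limit and the lower bound are new. For comparison, matching the coordinate directions of $S^n$ with the points of a projective code, in the manner of \cite{HJ}, gives $\gamma\ge2$.

The value of $\Phi_m$ at infinity governs the coindex thresholds.

\begin{teo}\label{thm:coindex}
For every $m\ge1$ the limit
\[
\gamma_m=\lim_{n\to\infty}n^{1/m}(\pi-c_{m,n})
\]
exists, and $\gamma_m^m=\frac12\vol(S^m)\,\Phi_m(\infty)$.
\end{teo}

Earlier estimates for $\pi-c_{m,n}$ come from packings and coverings of projective space \cite{ABF,Polymath}, and leave a constant factor undetermined when $m\ge 2$.

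\begin{obs}
We do not find the numerical values of $\gamma$ and $\gamma_2$. Nor do we answer Question 1 of \cite{LMW}, which asks whether the Coindex Bound is eventually strict for $m=2$. Our results show that the ratio of the two deficits converges to $\gamma/\gamma_2\in(0.835,1]$. Hence either the bound is strict for all large $n$, with a gap of order $n^{-1/2}$, or it is asymptotically sharp. The second case occurs exactly when $\Phi_2$ is constant on $[1/2\pi,\infty)$.
\end{obs}

The passage from cubes to manifolds follows the scheme that Liokumovich--Marques--Neves \cite{LMN} used for the volume spectrum: a superadditivity inequality gives a limit on cubes, and almost Euclidean pieces transfer it to a manifold. Related Weyl laws for quotients of norms appear in \cite{Gromov,Maz}. Here one must also keep track of the metric on the sphere of parameters. The point is that its \emph{squared radius} is additive under joins, so it can be treated as a second kind of volume. At scale $\e$ the squared radius of $S^n$ is $\e^{-2}$ and the volume of $S^m$ has order $\e^{-m}$. These balance exactly when $m=2$.

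\subsection*{Outline of the paper.}
Section \ref{sec:count} introduces a counting function and proves that it is superadditive. We establish its Weyl law for cubes in Section \ref{sec:cubes} and for closed manifolds in Section \ref{sec:manifolds}. Section \ref{sec:spheres} contains the applications to spheres and the explicit constructions.

\section{The counting function}\label{sec:count}

A \emph{$\Z_2$-space} will be a metric space $(Y,d)$, with infinite distances allowed, together with an isometric involution $y\mapsto-y$. Invariant subsets carry the restricted metric, and $\lambda Y$ denotes $Y$ with the metric $\lambda d$. A map is \emph{odd} if it commutes with the involutions. Maps are not assumed to be continuous unless we say so.

\subsection{Labellings}
For $k\ge1$ and $0<\rho<\infty$, let $S^{k-1}_\rho=\{x\in\R^k:|x|^2=\rho\}$.

\begin{definition}
A $(k,\rho)$-labelling of $Y$ is an odd map $h:S^{k-1}_\rho\to Y$ such that
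\begin{equation}\label{eq:label}
|x-x'|+d\bigl(h(x),-h(x')\bigr)\ge1\quad\text{for all }x,x'\in S^{k-1}_\rho.
\end{equation}
We denote by $N(Y,\rho)$ the supremum of those $k$ for which a $(k,\rho)$-labelling exists, and set $N(Y,\rho)=0$ if there is none. Finally, $N(Y,\infty)=\sup_{\rho<\infty}N(Y,\rho)$.
\end{definition}

A labelling can be restricted to a linear subspace, so $(k,\rho)$-labellings exist for all integers $1\le k\le N(Y,\rho)$. Dilating the sphere shows that $N(Y,\rho)$ is nondecreasing in $\rho$. Composition gives the following property.

\begin{lemma}\label{lem:mono}
If $\psi:Y\to Y'$ is odd and $d(\psi(y),\psi(y'))\ge\min\{1,d(y,y')\}$ for all $y,y'$, then $N(Y,\rho)\le N(Y',\rho)$ for all $\rho\in(0,\infty]$.
\end{lemma}

The next estimate is the usual Lusternik--Schnirelmann covering argument; compare \cite{ABF,Polymath}.

\begin{lemma}\label{lem:cover}
If $Y=\bigcup_{i=1}^q(D_i\cup-D_i)$ and $\diam D_i<1$ for all $i$, then $N(Y,\infty)\le q$.
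\end{lemma}

\begin{proof}
Let $h$ be a $(k,\rho)$-labelling and put $A_i=h^{-1}(D_i)$, discarding the empty sets. If $x\in A_i$ and $x'\in-A_i$, then $h(x)$ and $-h(x')$ both lie in $D_i$. By \eqref{eq:label}, $\dist(A_i,-A_i)\ge1-\diam D_i>0$. The sets $\pm A_i$ cover the sphere, so the continuous odd map
\[
x\mapsto\bigl(\dist(x,-A_i)-\dist(x,A_i)\bigr)_i
\]
has no zero on $S^{k-1}_\rho$. The Borsuk--Ulam theorem gives $k\le q$.
\end{proof}

\subsection{Superadditivity}

\begin{lemma}[Join inequality]\label{lem:join}
Let $Y_1,\dots,Y_q$ be invariant subsets of $Y$ at mutual distance at least $1$, and let $\rho_1,\dots,\rho_q\in(0,\infty]$. Then
\[
N\Bigl(Y,\sum_{i=1}^q\rho_i\Bigr)\ge\sum_{i=1}^qN(Y_i,\rho_i).
\]
\end{lemma}

\begin{proof}
By monotonicity we may assume that the $\rho_i$ are finite, and we may omit the terms with $N(Y_i,\rho_i)=0$. Let $h_i$ be a $(k_i,\rho_i)$-labelling of $Y_i$, and put $k=\sum k_i$ and $\rho=\sum\rho_i$. Write $x\in S^{k-1}_\rho$ as $(x_1,\dots,x_q)$ with $x_i\in\R^{k_i}$. Let $i=i(x)$ be the smallest index maximizing $|x_i|^2/\rho_i$, and define
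\begin{equation}\label{eq:join}
h(x)=h_i\bigl(\sqrt{\rho_i}\,x_i/|x_i|\bigr).
\end{equation}
Since $i(-x)=i(x)$, the map $h$ is odd.

If $i(x)\ne i(x')$, then $h(x)$ and $-h(x')$ lie in different sets $Y_j$, and \eqref{eq:label} holds. Suppose that $i(x)=i(x')=i$. Since $\sum|x_j|^2=\sum\rho_j$, we have $|x_i|^2\ge\rho_i$, and likewise $|x_i'|^2\ge\rho_i$. The argument of $h_i$ in \eqref{eq:join} is therefore the nearest point to $x_i$ in the closed ball of radius $\sqrt{\rho_i}$. Nearest point projection onto a ball is $1$-Lipschitz, so \eqref{eq:label} for $h$ follows from \eqref{eq:label} for $h_i$.
\end{proof}

\section{Weyl law for Euclidean cubes}\label{sec:cubes}

To a set $\Omega\subset\R^m$ we associate the $\Z_2$-space $\widehat\Omega=\Omega\times\{\pm1\}$. Each sheet has the Euclidean metric, the two sheets are at infinite distance, and the involution exchanges them. We abbreviate $N(\widehat\Omega,\rho)$ to $N(\Omega,\rho)$. Let $Q_L=[0,L]^m$ and define
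\begin{equation}\label{eq:phi}
\Phi_m(s)=\sup_{\ell>0}\frac{N\bigl(Q_\ell,s(\ell+1)^m\bigr)}{(\ell+1)^m},\qquad s\in(0,\infty].
\end{equation}
This function is nondecreasing, and $\Phi_m(\infty)=\sup_{s<\infty}\Phi_m(s)$.

The cube $Q_\ell$ is a union of $(\lfloor\sqrt m\,\ell\rfloor+1)^m$ cubes of diameter less than $1$, so $\Phi_m\le m^{m/2}$ by Lemma \ref{lem:cover}. For any point $p$, the map $\pm\frac12\mapsto(p,\pm1)$ is a $(1,\frac14)$-labelling. Hence $\Phi_m>0$.

\begin{teo}\label{thm:cubes}
The function $\Phi_m$ is concave on $(0,\infty)$. If $\rho_L\in(0,\infty]$ and $\rho_L/L^m\to s\in(0,\infty]$ as $L\to\infty$, then
\[
\lim_{L\to\infty}L^{-m}N(Q_L,\rho_L)=\Phi_m(s).
\]
\end{teo}

\begin{proof}
By \eqref{eq:phi} and monotonicity,
\begin{equation}\label{eq:upper}
N(Q_L,sL^m)\le(L+1)^m\Phi_m(s)\quad\text{for all }s\in(0,\infty].
\end{equation}

Now let $s=\theta_1s_1+\theta_2s_2$, where $s_j\in(0,\infty)$, $\theta_j>0$ and $\theta_1+\theta_2=1$. Fix $\ell_1,\ell_2>0$. Cut $Q_L$ into two slabs of widths $\theta_1L$ and $\theta_2L$. The $j$-th slab contains
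\[
q_j=\Bigl\lfloor\frac{\theta_jL}{\ell_j+1}\Bigr\rfloor\Bigl\lfloor\frac{L}{\ell_j+1}\Bigr\rfloor^{m-1}
\]
cubes of side $\ell_j+1$ with disjoint interiors. Replace each of them by the concentric cube of side $\ell_j$. All the resulting cubes are at mutual distance at least $1$, and $\sum_jq_js_j(\ell_j+1)^m\le sL^m$. Lemma \ref{lem:join} gives
\[
N(Q_L,sL^m)\ge\sum_{j=1}^2q_j\,N\bigl(Q_{\ell_j},s_j(\ell_j+1)^m\bigr).
\]
Divide by $L^m$, let $L\to\infty$, and take the supremum over $\ell_1$ and $\ell_2$. We obtain
\[
\liminf_{L\to\infty}L^{-m}N(Q_L,sL^m)\ge\theta_1\Phi_m(s_1)+\theta_2\Phi_m(s_2).
\]

Together with \eqref{eq:upper}, this proves concavity. Taking $s_1=s_2=s$, it also proves the limit when $\rho_L=sL^m$ and $s<\infty$. Concavity and the identity $\Phi_m(\infty)=\sup_{s<\infty}\Phi_m(s)$ show that $\Phi_m$ is continuous on $(0,\infty]$. The general case now follows from the monotonicity of $N$ in $\rho$, using \eqref{eq:upper} for the upper bound when $s=\infty$.
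\end{proof}

\begin{cor}\label{cor:periodic}
Let $\Omega\subset\R^m$ be bounded, with $N(\Omega,\rho)\ge k$. Suppose that the translates of $\Omega$ by a lattice of covolume $v$ are at mutual distance at least $1$. Then $\Phi_m(\rho/v)\ge k/v$.
\end{cor}

\begin{proof}
The cube $Q_L$ contains $q_L=(1+o(1))L^m/v$ of the translates. Lemma \ref{lem:join} gives $N(Q_L,q_L\rho)\ge q_Lk$, and Theorem \ref{thm:cubes} applies.
\end{proof}

\section{Weyl law for closed manifolds}\label{sec:manifolds}

Let $M$ be a closed Riemannian $m$-manifold with a free isometric involution. For $V\in(0,\infty)$ and $\rho\in(0,\infty]$ put
\[
F_m(V,\rho)=V\,\Phi_m(\rho/V).
\]
This is a continuous function of $V$.

\begin{teo}[Weyl law for the counting function]\label{thm:weyl}
Suppose that $\rho_\lambda\in(0,\infty]$ and $\rho_\lambda/\lambda^m\to\rho\in(0,\infty]$ as $\lambda\to\infty$. Then
\[
\lim_{\lambda\to\infty}\lambda^{-m}N(\lambda M,\rho_\lambda)=F_m\bigl(\tfrac12\vol M,\rho\bigr).
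\]
Moreover, every nonempty invariant open set $Y\subset M$ satisfies
\begin{equation}\label{eq:open}
\liminf_{\lambda\to\infty}\lambda^{-m}N(\lambda Y,\rho_\lambda)\ge F_m\bigl(\tfrac12\vol Y,\rho\bigr).
\end{equation}
\end{teo}

We first decompose $M$ into almost Euclidean pieces. Call a map \emph{expanding} if it does not decrease distances.

\begin{lemma}\label{lem:pieces}
Let $\eta>0$, and let $Y$ be as above.
\begin{enumerate}
\item[(a)] There are $a\in(0,\eta)$ and continuous expanding maps $\varphi_1,\dots,\varphi_q:Q_a\to Y$ such that $|qa^m-\frac12\vol Y|<\eta$ and the $2q$ sets $\pm\varphi_i(Q_a)$ are pairwise disjoint.
\item[(b)] There are $a\in(0,\eta)$ and a partition of $M$ into $2q$ sets $\pm P_1,\dots,\pm P_q$, some possibly empty, such that $|qa^m-\frac12\vol M|<\eta$ and each $P_i$ admits an expanding map to $Q_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\delta>0$ and lift a sufficiently fine smooth triangulation of $M/\Z_2$. This gives open $m$-simplices $U_1,\dots,U_r$ such that the sets $\pm U_j$ are pairwise disjoint and their closures cover $M$. Each $\overline U_j$ lies in a chart $\chi_j$ that is $(1+\delta)$-bi-Lipschitz for the Riemannian distance. The sum of the volumes of the sets $\chi_j(U_j\cap Y)$ is within a factor $(1+\delta)^m$ of $\frac12\vol Y$. The same holds for the sets $\chi_j(\overline U_j)$ and $\frac12\vol M$.

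For (a), take a grid of mesh $(1+2\delta)a$ in each chart, and keep the closed cells contained in the open set $\chi_j(U_j\cap Y)$. As $a\to0$, their total volume tends to the volume of that set. Dilate $Q_a$ onto the concentric cube of side $(1+\delta)a$ in each such cell, and compose with $\chi_j^{-1}$. This defines the maps $\varphi_i$.

For (b), take a grid of mesh $a/(1+\delta)$, and keep the cells meeting the compact set $\chi_j(\overline U_j)$. Again their total volume tends to the volume of that set. From each pair $\{y,-y\}$ choose one point lying in some $\overline U_j$, and assign it to one cell containing its image under $\chi_j$. Let $P_i$ consist of the points assigned to the $i$-th cell. Up to a translation, $(1+\delta)\chi_j$ is an expanding map from $P_i$ to $Q_a$.

In both cases the estimate for $qa^m$ holds once $\delta$, and then $a$, are small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
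Take the maps of Lemma \ref{lem:pieces}(a). For large $\lambda$, the compact sets $\pm\varphi_i(Q_a)$ are at mutual distance at least $1$ in $\lambda Y$. The map $(p,\pm1)\mapsto\pm\varphi_i(p/\lambda)$ from $\widehat Q_{\lambda a}$ to $\lambda Y$ then satisfies the hypothesis of Lemma \ref{lem:mono}. Applying Lemma \ref{lem:join} to the images, we get
\[
N(\lambda Y,\rho_\lambda)\ge q\,N(Q_{\lambda a},\rho_\lambda/q).
\]
By Theorem \ref{thm:cubes}, the right side divided by $\lambda^m$ tends to $F_m(qa^m,\rho)$. Letting $\eta\to0$ proves \eqref{eq:open}, and in particular the lower bound for $M$.

For the upper bound, take the partition of Lemma \ref{lem:pieces}(b) and put
\[
L=\lceil q^{1/m}\rceil(\lambda a+1).
\]
The cube $Q_L$ contains $q$ translates of $Q_{\lambda a}$ at mutual distance at least $1$. Let $\psi_i$ be an expanding map from $P_i\subset\lambda M$ to the $i$-th translate. Define $\psi:\lambda M\to\widehat Q_L$ by
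\[
\psi(\pm y)=(\psi_i(y),\pm1)\quad\text{for }y\in P_i.
\]
This map is odd and is expanding on each of the sets $\pm P_i$. Points from two different such sets have images at distance at least $1$. Lemma \ref{lem:mono} gives $N(\lambda M,\rho_\lambda)\le N(Q_L,\rho_\lambda)$, and so
\[
\limsup_{\lambda\to\infty}\lambda^{-m}N(\lambda M,\rho_\lambda)\le F_m\bigl((\lceil q^{1/m}\rceil a)^m,\rho\bigr)
\]
by Theorem \ref{thm:cubes}. As $\eta\to0$ we have $a\to0$ and $qa^m\to\frac12\vol M$. Hence $(\lceil q^{1/m}\rceil a)^m\to\frac12\vol M$, which completes the proof.
\end{proof}

\section{Distances between spheres}\label{sec:spheres}

Throughout this section we use the identity $d(x,-x')=\pi-d(x,x')$, which holds on every unit sphere.

\subsection{Existence of the limits}

We first turn correspondences into labellings. The symmetrization in the proof is the ``helmet trick'' of \cite{LMS}.

\begin{lemma}\label{lem:tolabel}
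Let $0<\e<\pi$. If $2\dgh(S^2,S^n)<\pi-\e$, then
\[
N\Bigl(\e^{-1}S^2,\frac1{4\sin^2(\e/2)}\Bigr)\ge n+1.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gh} there is a map $g:S^n\to S^2$ whose graph has distortion at most $\pi-\e$. Let $E\subset S^n$ contain exactly one point of each antipodal pair, and put $h(\pm x)=\pm g(x)$ for $x\in E$. For $x,x'\in E$ and signs $\sigma,\sigma'$ we have
\[
d(\sigma x,\sigma'x')-d(h(\sigma x),h(\sigma'x'))=\sigma\sigma'\bigl(d(x,x')-d(g(x),g(x'))\bigr).
\]
Thus the graph of the odd map $h$ also has distortion at most $\pi-\e$. It follows that
\[
d(x,x')+d(h(x),-h(x'))\ge\e\quad\text{for all }x,x'\in S^n.
\]
Since the sine is concave and increasing on $[0,\pi/2]$,
\[
\frac{|x-x'|}{2\sin(\e/2)}=\frac{\sin(d(x,x')/2)}{\sin(\e/2)}\ge\min\Bigl\{1,\frac{d(x,x')}\e\Bigr\}.
\]
After dilating $S^n$ by the factor $1/(2\sin(\e/2))$, the map $h$ becomes the required labelling.
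\end{proof}

A labelling need not be surjective, so the converse takes an extra step. We reserve three coordinates to reach the missing points. Let $e_1,e_2,e_3$ be the standard basis of $\R^3\subset\R^{n+1}$. For $0<\eta\le\frac12$, put
\[
Y_\eta=\{y\in S^2:d(y,\pm e_j)>\eta\text{ for }j=1,2,3\}.
\]

\begin{lemma}\label{lem:tocorr}
Let $0<\e\le\eta\le\frac12$ and $n\ge3$. If $N(\e^{-1}Y_\eta,\e^{-2}-\frac34)\ge n-2$, then $2\dgh(S^2,S^n)\le\pi-\e$.
\end{lemma}

\begin{proof}
In $\e^{-1}S^2$, the three sets $\{\pm e_j\}$ and the set $Y_\eta$ are at mutual distance at least $1$. The first three have the $(1,\frac14)$-labellings $\pm\frac12\mapsto\pm e_j$. Join them, by formula \eqref{eq:join}, with an $(n-2,\e^{-2}-\frac34)$-labelling of $\e^{-1}Y_\eta$. After rescaling by $\e$ we obtain an odd map $h:S^n\to S^2$ with
\begin{equation}\label{eq:h}
|x-x'|+d(h(x),-h(x'))\ge\e.
\end{equation}

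Suppose that $|x-e_j|<\e$. At the point $x/\e$, the ratio used to select the index in \eqref{eq:join} exceeds $4(\e^{-1}-1)^2\ge4$ for the $j$-th factor. It is less than $4$ for the other three factors. Hence
\begin{equation}\label{eq:pole}
h(x)=e_j\quad\text{whenever }|x-e_j|<\e.
\end{equation}

Let $C_j=\{y\in S^2:y_j\ge1/\sqrt3\}$. The six caps $\pm C_j$ cover $S^2$. Therefore
\[
\mathcal R=\operatorname{graph}(h)\cup\{(\sigma e_j,\sigma y):\sigma=\pm1,\ 1\le j\le3,\ y\in C_j\}
\]
is a correspondence, and it is invariant under $(x,y)\mapsto(-x,-y)$. We claim that
\begin{equation}\label{eq:R}
d(x,x')+d(y,-y')\ge\e\quad\text{for all }(x,y),(x',y')\in\mathcal R.
\end{equation}
If both pairs lie in the graph, this follows from \eqref{eq:h}. Otherwise, by symmetry, we may assume that $x=e_j$ and $y\in C_j$. We may also assume that $d(x,x')<\e$. If $(x',y')$ lies in the graph, then $y'=e_j$ by \eqref{eq:pole}. If it does not, then $x'=e_j$. In both cases $y'\in C_j$, so $d(y,-y')\ge|y+y'|\ge2/\sqrt3>\e$. This proves the claim.

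Inequality \eqref{eq:R} says that $d(y,y')-d(x,x')\le\pi-\e$. Applied to $(x,y)$ and $(-x',-y')$, it says that $d(x,x')-d(y,y')\le\pi-\e$. So $\mathcal R$ has distortion at most $\pi-\e$.
\end{proof}

\begin{prop}\label{prop:limit}
The limit $\gamma$ in the Main Theorem exists, and
\[
\gamma^2=F_2(2\pi,1)=2\pi\,\Phi_2\Bigl(\frac1{2\pi}\Bigr).
\]
\end{prop}

\begin{proof}
Write $f=F_2(2\pi,1)$. Fix $b>0$ and put $\e=b/\sqrt n$.

Suppose that $b^2>f$. By Theorem \ref{thm:weyl},
\[
N\Bigl(\e^{-1}S^2,\frac1{4\sin^2(\e/2)}\Bigr)=\Bigl(\frac f{b^2}+o(1)\Bigr)n,
\]
which is less than $n+1$ for large $n$. Lemma \ref{lem:tolabel} then gives $\pi-2\dgh(S^2,S^n)\le b/\sqrt n$.

Suppose that $b^2<f$. Choose $\eta$ so small that $F_2(\frac12\vol Y_\eta,1)>b^2$. By \eqref{eq:open}, we have $N(\e^{-1}Y_\eta,\e^{-2}-\frac34)\ge n$ for large $n$. Lemma \ref{lem:tocorr} then gives $\pi-2\dgh(S^2,S^n)\ge b/\sqrt n$.
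\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coindex}]
For $0<\e<\pi$ we claim that
\begin{equation}\label{eq:dictionary}
c_{m,n}<\pi-\e\ \Longrightarrow\ N(\e^{-1}S^m,\infty)\ge n+1\ \Longrightarrow\ c_{m,n}\le\pi-\e.
\end{equation}
This is a form of the relation between $c_{m,n}$ and discontinuous odd maps found in \cite{Polymath}. We include the argument.

For the first implication, let $f:S^n\to|\VR(S^m;\pi-\e)|$ be continuous and odd. Its image lies in a finite subcomplex, with $\nu$ vertices, say. Write $f_y(x)$ for the barycentric coordinate of $f(x)$ at the vertex $y$, so that $f_{-y}(-x)=f_y(x)$. We can choose an odd map $h:S^n\to S^m$ with $f_{h(x)}(x)\ge1/\nu$. By uniform continuity there is $\delta>0$ such that $f_{h(x)}(x')>0$ whenever $|x-x'|<\delta$. For such pairs, $h(x)$ and $h(x')$ belong to one simplex, so $d(h(x),-h(x'))\ge\e$. Dilating $S^n$ by $1/\delta$ turns $h$ into an $(n+1,\delta^{-2})$-labelling of $\e^{-1}S^m$.

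For the second implication, let $h$ be an $(n+1,\rho)$-labelling of $\e^{-1}S^m$. Take an antipodally symmetric triangulation of $S^n_\rho$ whose simplices have diameter at most $\delta$. If $x,x'$ are vertices of one simplex, then $d(h(x),h(x'))\le\pi-\e+\e\delta$. Thus $h$ defines an odd simplicial map to $\VR(S^m;\pi-\e+\e\delta)$. Letting $\delta\to0$ proves \eqref{eq:dictionary}.

Now put $\e=bn^{-1/m}$. By Theorem \ref{thm:weyl},
\[
N(\e^{-1}S^m,\infty)=\bigl(b^{-m}\cdot\tfrac12\vol(S^m)\,\Phi_m(\infty)+o(1)\bigr)n.
\]
The theorem follows from \eqref{eq:dictionary} on taking $b^m$ slightly above, and then slightly below, $\frac12\vol(S^m)\,\Phi_m(\infty)$.
\end{proof}

\subsection{Bounds for the constant}

We construct two planar labellings with $k=3$. In both of them the labels move within the planar set, so that both terms of \eqref{eq:label} contribute.

\begin{lemma}\label{lem:half}
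Let $H\subset S^2$ satisfy $H\cup-H=S^2$, and let $y:H\to\Omega\subset\R^2$ satisfy
\begin{equation}\label{eq:half}
\sqrt\rho\,|u+u'|+|y(u)-y(u')|\ge1\quad\text{for all }u,u'\in H.
\end{equation}
Then $N(\Omega,\rho)\ge3$.
\end{lemma}

\begin{proof}
Choose $E\subset H$ containing exactly one point of each antipodal pair, and put $h(\pm\sqrt\rho\,u)=(y(u),\pm1)$ for $u\in E$. If $h(x)$ and $h(x')$ lie on the same sheet, then $d(h(x),-h(x'))=\infty$. If they lie on different sheets, then \eqref{eq:label} is exactly \eqref{eq:half}.
\end{proof}

\begin{lemma}[The disc]\label{lem:disc}
$\displaystyle\Phi_2\Bigl(\frac1{8\sqrt3}\Bigr)\ge\frac{\sqrt3}2$.
\end{lemma}

\begin{proof}
Let $H$ be the closed upper hemisphere, let $\Omega$ be the closed disc of radius $\frac12$, and put $y=\frac1\pi\exp_{e_3}^{-1}$. The exponential map of $S^2$ is $1$-Lipschitz. Hence, with $\theta=d(u,u')\in[0,\pi]$,
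\[
\tfrac12|u+u'|+|y(u)-y(u')|\ge\cos(\theta/2)+\theta/\pi\ge1.
\]
The last inequality holds because the middle expression is concave in $\theta$ and equals $1$ at both endpoints. Thus $N(\Omega,\frac14)\ge3$. Now apply Corollary \ref{cor:periodic} to the hexagonal lattice with minimal distance $2$, whose covolume is $2\sqrt3$.
\end{proof}

\begin{lemma}[The tripod]\label{lem:tripod}
$\displaystyle\Phi_2\Bigl(\frac1{3\sqrt3}\Bigr)\ge\frac2{\sqrt3}$.
\end{lemma}

\begin{proof}
Let $v_1,v_2,v_3$ be the vertices of an equilateral triangle of side $1$ centered at the origin. Then $|v_i|^2=\frac13$, and $\langle v_i,v_j\rangle=-\frac16$ for $i\ne j$. Let $\Omega$ be the union of the three segments $[0,v_i]$.

We first show that $N(\Omega,\frac12)\ge3$. Let $H$ be the set of $u\in S^2$ with at most one negative coordinate. For $u\in H$, choose an index $i=i(u)$ for which $u_i$ is smallest, and put
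\[
y(u)=\bigl(1-\sqrt3\max\{u_i,0\}\bigr)v_i.
\]
Since $u_i\le1/\sqrt3$, this point lies in $\Omega$. For $\rho=\frac12$, condition \eqref{eq:half} reads
\begin{equation}\label{eq:tripod}
\sqrt{1+\langle u,u'\rangle}+|y(u)-y(u')|\ge1.
\end{equation}

We may assume that $\langle u,u'\rangle<0$. After exchanging $u$ and $u'$ if necessary, there is an index $j$ with $u'_j<0<u_j$, and then $y(u')=v_j$. Let $i=i(u)$. If $u_i<0$, then $i\ne j$ and $y(u)=v_i$, so \eqref{eq:tripod} holds. Otherwise all coordinates of $u$ are nonnegative, and
\[
\langle u,u'\rangle\ge u_ju_j'\ge-u_j,\qquad|y(u)-v_i|=u_i.
\]
If $i=j$, the left side of \eqref{eq:tripod} is at least $\sqrt{1-u_j}+u_j\ge1$. If $i\ne j$, both coordinates other than $u_j$ are at least $u_i$, so
\[
1-u_j\ge\tfrac12(1-u_j^2)\ge u_i^2.
\]
Since $|y(u)-v_j|\ge1-u_i$, the left side of \eqref{eq:tripod} is again at least $1$. This proves that $N(\Omega,\frac12)\ge3$.

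Next let $\Lambda$ be the lattice generated by $3v_1$ and $3v_2$. Its covolume is $3\sqrt3/2$. We claim that the translates of $\Omega$ by $\Lambda$ are at mutual distance at least $1$. We must show that $|w-p|\ge1$ for $w\in\Lambda\setminus\{0\}$ and $p=sv_i-tv_j$ with $s,t\in[0,1]$.

We have $|p|\le1$, and every nonzero vector of $\Lambda$ other than $\pm3v_1,\pm3v_2,\pm3v_3$ has length at least $3$. By symmetry it therefore suffices to treat $w=3v_1$, for which
\[
|w-p|^2=3-6\langle v_1,p\rangle+|p|^2.
\]
If $i\ne1$, then $\langle v_1,p\rangle\le\frac16$ and $|w-p|^2\ge2$. If $i=j=1$, then $|w-p|\ge2/\sqrt3$. If $i=1$ and $j\ne1$, then
\[
|w-p|^2=3-2s-t+\tfrac13(s^2+st+t^2).
\]
This expression is nonincreasing in $s$ and in $t$ on $[0,1]^2$, and it equals $1$ at $s=t=1$. The claim follows, and Corollary \ref{cor:periodic} completes the proof.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
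By Proposition \ref{prop:limit}, it remains to estimate $\Phi_2(1/2\pi)$. Lemmas \ref{lem:disc} and \ref{lem:tripod} and the concavity of $\Phi_2$ give
\[
\Phi_2(s)\ge\frac{12s+2\sqrt3}5\quad\text{for }\frac1{8\sqrt3}\le s\le\frac1{3\sqrt3}.
\]
This interval contains $s=1/(2\pi)$, so $\gamma^2\ge(12+4\sqrt3\,\pi)/5$.

A regular hexagon of diameter $\theta<1$ has area $3\sqrt3\,\theta^2/8$. Cover $Q_L$ by the cells of a tiling with such hexagons. Lemma \ref{lem:cover} and Theorem \ref{thm:cubes} give $\Phi_2(\infty)\le8/(3\sqrt3\,\theta^2)$. Letting $\theta\to1$, we conclude that
\[
\gamma^2\le\gamma_2^2=2\pi\,\Phi_2(\infty)\le\frac{16\pi}{3\sqrt3}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Polymath}
H.~Adams, J.~Bush, N.~Clause, F.~Frick, et al., \emph{Gromov--Hausdorff distances, Borsuk--Ulam theorems, and Vietoris--Rips complexes}, arXiv:2301.00246.

\bibitem{ABF}
H.~Adams, J.~Bush and F.~Frick, \emph{The topology of projective codes and the distribution of zeros of odd maps}, arXiv:2106.14677.

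\bibitem{BBI}
D.~Burago, Y.~Burago and S.~Ivanov, \emph{A course in metric geometry}, Graduate Studies in Mathematics 33, Amer. Math. Soc., 2001.

\bibitem{DS}
L.~Dubins and G.~Schwarz, \emph{Equidiscontinuity of Borsuk--Ulam functions}, Pacific J. Math. 95 (1981), 51--59.

\bibitem{Gromov}
M.~Gromov, \emph{Dimension, non-linear spectra and width}, in Geometric aspects of functional analysis, Lecture Notes in Math. 1317, Springer, 1988, 132--184.

\bibitem{HJ}
M.~Harrison and R.~A. Jeffs, \emph{Quantitative upper bounds on the Gromov--Hausdorff distance between spheres}, arXiv:2309.11237.

\bibitem{KLM}
D.~Kim, S.~Lim and F.~M\'emoli, \emph{The Gromov--Hausdorff distance between consecutive spheres}, arXiv:2608.13264.

\bibitem{LMS}
S.~Lim, F.~M\'emoli and Z.~Smith, \emph{The Gromov--Hausdorff distance between spheres}, Geom. Topol. 27 (2023), 3733--3800.

\bibitem{LMW}
S.~Lim, F.~M\'emoli and Q.~Wang, \emph{Gromov--Hausdorff distances between spheres: asymptotics and Vietoris--Rips coindex bounds}, arXiv:2609.07778.

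\bibitem{LMN}
Y.~Liokumovich, F.~C. Marques and A.~Neves, \emph{Weyl law for the volume spectrum}, Ann. of Math. (2) 187 (2018), 933--961.

\bibitem{Maz}
L.~Mazurowski, \emph{A Weyl law for the $p$-Laplacian}, arXiv:1910.11855.

\end{thebibliography}

\end{document}
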